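# Decoupling of Long Rows and Columns in Macdonald Growth Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every nonnegative specialization of the Macdonald symmetric functions defines a random growing Young diagram. We take a limit of the branching rule in which several rows of the diagram go to infinity. It shows that the long rows, the long columns, and the rest of the diagram decouple in total variation. In particular, a row with a simple Thoma parameter can be coupled to coincide with a Bernoulli random walk from some time on. This gives the fluctuations of all macroscopic rows and columns, for all $q,t\in(-1,1)$ and all Thoma parameters. At $q=0$ we obtain the central limit theorem for Jordan blocks of infinite random unitriangular matrices conjectured by Bufetov and Petrov. Repeated parameters produce the Gaussian unitary ensemble for every fixed $(q,t)$, and Gaussian beta ensembles in the Jack case.

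*Key words:* Macdonald polynomials; branching rule; coherent measures; random matrices over finite fields

## 1 Introduction

### 1.1 Overview

A coherent measure on the Young graph is the law of a Young diagram which grows one box at a time and has prescribed backward transition probabilities. When these come from Schur functions, the ergodic coherent measures correspond to the extreme characters of the infinite symmetric group. For Hall–Littlewood functions, they describe Jordan forms of infinite random unitriangular matrices over a finite field. The ergodic measures are indexed by Thoma parameters $(\alpha,\beta,\gamma)$. For Jack functions this was shown in [KOO]. For Macdonald functions it was Kerov's conjecture, proved by Matveev [Mat].

The $\alpha_i$ and $\beta_j$ are the limiting frequencies of the rows and columns. This law of large numbers is due to [VK] in the Schur case, [KOO] in the Jack case, and [BP] in the Hall–Littlewood case with $\gamma=0$. Gorin [G] recently obtained it for Macdonald coherent measures.

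Less is known about fluctuations. In the Schur case, Gaussian limits for distinct parameters were found in [FM, Bu, Me], and random matrix limits for random words in [J, ITW]. Borodin [B] proved a central limit theorem for the uniform measure on unitriangular matrices. Bufetov and Petrov [BP] conjectured one for general Hall–Littlewood coherent measures with distinct parameters. The Schur proofs rest on the RSK correspondence or on exact formulas. For general $(q,t)$, even the dimension function of the graph has no product form.

The goal of this paper is to prove the conjecture and to extend it to all Macdonald and Jack coherent measures. We use an idea of Petrov [P]. He regards the branching rule as a Markov kernel and applies it to a diagram containing a large block. As the block grows it drops out, and a new Markov kernel on the remaining part survives. In [P] the block is a large square and the specialization is principal. We take the block to be $m$ long rows and allow any nonnegative specialization. The kernel then splits into a downward step for the long rows and an upward step for the rest of the diagram.

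For one long row and a fixed remainder, a limit of this kind is the "pole removal" step of [Mat]. We need an error bound which is uniform in the remainder, because the remainder is itself macroscopic.

Our results specialize as follows.

- *(Hall–Littlewood functions)* We obtain the conjecture of [BP], with arbitrary $\gamma$ and possibly infinitely many nonzero $\alpha_i,\beta_j$. See Section 5.4.
- *(Jack functions)* With Jack parameter $\theta$, equal row frequencies produce the Gaussian beta ensemble of index $2\theta$. Equal column frequencies produce index $2/\theta$.
- *(Schur functions)* We recover the known limit theorems. To our knowledge, the decoupling in total variation is new here as well.

### 1.2 Main results

We treat two cases together. In the *Macdonald case*, $q,t\in(-1,1)$ and $c_k=(1-t^k)/(1-q^k)$. In the *Jack case*, $\theta>0$ and $c_k=\theta$. The *dual parameters* are $(t,q)$ and $1/\theta$, respectively. By $P_\lambda$ we denote the monic Macdonald or Jack symmetric functions.

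A *Thoma parameter* is a triple $\rho=(\alpha,\beta,\gamma)$ with $\alpha_1\ge\alpha_2\ge\dots\ge0$, $\beta_1\ge\beta_2\ge\dots\ge0$, $\gamma\ge0$, and $|\rho|:=\gamma+\sum\alpha_i+\sum\beta_j<\infty$. It specializes the power sums by

$$
p_1(\rho)=|\rho|,\qquad p_k(\rho)=\sum_i\alpha_i^k+(-1)^{k-1}\frac{c_1^k}{c_k}\sum_j\beta_j^k\quad(k\ge2).
$$

One has $P_\lambda(\rho)\ge0$ for all $\lambda$ [Mat, KOO]. Write $p_1P_\lambda=\sum_\Lambda\psi'_{\Lambda/\lambda}P_\Lambda$. For $|\rho|=1$, the *growth process* $\lambda(n)$ is the Markov chain started from $\lambda(0)=\varnothing$ with transition probabilities

$$
T(\lambda,\Lambda)=\psi'_{\Lambda/\lambda}\,\frac{P_\Lambda(\rho)}{P_\lambda(\rho)}. \tag{1.1}
$$

Fix $u,v\ge0$. Let $x_1>\dots>x_u>0$ be the $u$ largest distinct values among the $\alpha_i$. Let $x_{u+1}>\dots>x_{u+v}>0$ be the $v$ largest distinct values among the $\beta_j$. Let $m_h$ be the multiplicity of $x_h$, and set

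$$
\pi_h=m_hx_h\quad(1\le h\le u+v),\qquad \pi_0=1-\pi_1-\dots-\pi_{u+v}.
$$

Cut a diagram $\lambda$ into pieces as follows. The first $m_1$ rows form $\kappa^1(\lambda)$, the next $m_2$ rows form $\kappa^2(\lambda)$, and so on up to $\kappa^u(\lambda)$. From what is left, cut off $m_{u+1},\dots,m_{u+v}$ columns in turn, and transpose them to get $\kappa^{u+1}(\lambda),\dots,\kappa^{u+v}(\lambda)$. The remainder is $\kappa^0(\lambda)$.

We compare these pieces with the following independent objects:

- an infinite word of i.i.d. letters $0,1,\dots,u+v$ with probabilities $\pi_h$, where $N_h(n)$ counts the letters $h$ among the first $n$;
- for each $h\ge1$, the growth process $\mathsf W^h$ with $\alpha_1=\dots=\alpha_{m_h}=1/m_h$, taken with the dual parameters if $h>u$;
- the growth process $\mathsf W^0$ obtained by deleting the chosen values from $\rho$ and dividing the rest by $\pi_0$ (if $\pi_0=0$, set $\mathsf W^0=\varnothing$).

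**Theorem 1.1.** *Let $|\rho|=1$. The growth process and the objects above can be defined on one probability space so that, almost surely, for all sufficiently large $n$,*

$$
\kappa^h(\lambda(n))=\mathsf W^h(N_h(n)),\qquad h=0,1,\dots,u+v .
$$

*In particular, the total variation distance between the joint laws of the two sides tends to zero.*

If $m_h=1$, then $\mathsf W^h(k)$ is a single row of length $k$. The corresponding row or column then eventually equals the Bernoulli walk $N_h(n)$, up to a deterministic shift for columns.

Set $\vartheta_h=1$ in the Macdonald case. In the Jack case, set $\vartheta_h=\theta$ for $h\le u$ and $\vartheta_h=1/\theta$ for $h>u$. Let $\mathcal G_{m,\vartheta}$ be the traceless Gaussian beta ensemble. It is the law on $\{\xi_1>\dots>\xi_m,\ \sum\xi_i=0\}$ with density proportional to

$$
\prod_{i<j}(\xi_i-\xi_j)^{2\vartheta}\,e^{-\frac12\sum_i\xi_i^2}.
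$$

For $m=1$ it is the point mass at $0$.

**Theorem 1.2.** *Jointly over $1\le h\le u+v$ and $1\le i\le m_h$, we have the convergence in distribution*

$$
\frac{\kappa^h_i(\lambda(n))-x_hn}{\sqrt n}\ \longrightarrow\ \frac{Y_h}{m_h}+\sqrt{x_h}\,\xi^h_i .
$$

*Here $Y$ is a centered Gaussian vector with $\operatorname{Cov}(Y_h,Y_{h'})=\pi_h\mathbf 1_{h=h'}-\pi_h\pi_{h'}$. The vectors $\xi^h\sim\mathcal G_{m_h,\vartheta_h}$ are independent of each other and of $Y$.*

We do not obtain a rate of convergence, and we do not study the fluctuations of $\mathsf W^0$ itself.

### 1.3 Outline

Section 2 collects the facts we need about Macdonald functions and the growth process. In Section 3 we take the limit of the branching rule. Section 4 proves Theorem 1.1. In Section 5 we prove Theorem 1.2 and discuss its degenerations.

## 2 Review of Macdonald polynomials

Our reference is [Mac, Chapter VI]. The letter $C$ denotes constants which may depend on all fixed parameters, but never on diagrams or on $n$.

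### 2.1 Branching and Pieri rules

For integers $k,l\ge0$, set

$$
b(k,l)=\frac{1-q^kt^{l+1}}{1-q^{k+1}t^l}\quad\text{or}\quad b(k,l)=\frac{k+\theta l+\theta}{k+\theta l+1}
$$

in the two cases, and let $w_l(k)=\prod_{j=0}^{k-1}b(j,l)$. These numbers are positive, and

$$
|\log b(k,l)|\le\frac{C}{k+1}, \tag{2.1}
$$

$$
|\log b(k,l)-\log b(k',l')|\le\frac{C_r}{(l+1)^2}\qquad\text{if }|k-k'|\le r,\ |l-l'|\le1. \tag{2.2}
$$

In the Macdonald case both bounds follow from $|\log b(k,l)|\le C|q|^k|t|^l$. In the Jack case they follow from the behavior of $\log\frac{y+\theta}{y+1}$ and its derivative at $y=k+\theta l$.

Write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. For such a pair, define

$$
\psi_{\lambda/\mu}=\prod_{1\le i\le j}\frac{w_{j-i}(\lambda_i-\mu_j)}{w_{j-i}(\lambda_i-\lambda_{j+1})}\cdot\frac{w_{j-i}(\mu_i-\lambda_{j+1})}{w_{j-i}(\mu_i-\mu_j)}, \tag{2.3}
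$$

$$
\varphi_{\lambda/\mu}=\prod_{1\le i\le j}\frac{w_{j-i}(\lambda_i-\mu_j)}{w_{j-i}(\lambda_i-\lambda_j)}\cdot\frac{w_{j-i}(\mu_i-\lambda_{j+1})}{w_{j-i}(\mu_i-\mu_{j+1})}. \tag{2.4}
$$

Each fraction equals $1$ for large $j$.

Let $a\cup\rho$ denote $\rho$ with an additional $\alpha$-parameter $a$, and let $a^m\cup\rho$ have $m$ of them. The branching rule [Mac, VI.7] reads

$$
P_\lambda(a\cup\rho)=\sum_{\mu\prec\lambda}\psi_{\lambda/\mu}\,a^{|\lambda|-|\mu|}P_\mu(\rho). \tag{2.5}
$$

Let $Q_\lambda$ be the basis dual to $P_\lambda$, and let $g_r=Q_{(r)}$. The $g_r$ generate the algebra of symmetric functions. The Pieri rules [Mac, VI.(6.24)] are

$$
g_rP_\nu=\sum_\mu\varphi_{\mu/\nu}P_\mu,\qquad g_rQ_\nu=\sum_\mu\psi_{\mu/\nu}Q_\mu, \tag{2.6}
$$

where the sums run over $\mu\succ\nu$ with $|\mu|-|\nu|=r$. If $\Lambda$ is obtained from $\lambda$ by adding a box in row $k$ and column $y$, then

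$$
\psi'_{\Lambda/\lambda}=\prod_{i<k}\frac{b(\lambda_i-y,\,k-i)}{b(\lambda_i-y,\,k-i-1)}. \tag{2.7}
$$

There is also a product formula for $\varphi_{\mu/\nu}$ over the boxes of $\mu$ in the $r$ columns meeting $\mu/\nu$. A box contributes $b(\text{arm},\text{leg})$ computed in $\mu$, divided by the same quantity computed in $\nu$ if the box lies in $\nu$. Legs within one column are distinct. Therefore (2.1) and (2.2) give

$$
\psi'_{\Lambda/\lambda}\ge C^{-1},\qquad \varphi_{\mu/\nu}\le C_r\quad\text{if }|\mu|-|\nu|=r. \tag{2.8}
$$

### 2.2 Specializations

The generating function

$$
\Pi(z;\rho):=\sum_{r\ge0}g_r(\rho)z^r=e^{c_1\gamma z}\prod_j(1+c_1\beta_jz)\,\exp\Big(\sum_{k\ge1}\frac{c_k}{k}z^k\sum_i\alpha_i^k\Big) \tag{2.9}
$$

converges for $\alpha_1|z|<1$.

Define $\dim\lambda$ by $p_1^n=\sum_{|\lambda|=n}\dim\lambda\cdot P_\lambda$. Then the law of $\lambda(n)$ is

$$
M_n^\rho(\lambda)=\dim\lambda\cdot P_\lambda(\rho).
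$$

Let $\mathsf{Pl}$ be the specialization with $p_1=1/c_1$ and $p_k=0$ for $k\ge2$. The Cauchy identity gives $Q_\lambda(\mathsf{Pl})=\dim\lambda/|\lambda|!$ and $g_r(\mathsf{Pl})=1/r!$.

The automorphism $p_k\mapsto(-1)^{k-1}c_k^{-1}p_k$ sends $P_\lambda$ to $Q_{\lambda'}$ with the dual parameters [Mac, VI.(5.1)]. So $P_\lambda(\alpha,\beta,\gamma)$ equals $c_1^{|\lambda|}$ times the dual $Q_{\lambda'}(\beta,\alpha,\gamma)$. The probabilities (1.1) do not change when basis elements are rescaled. Hence *the transposed growth process is the growth process with the dual parameters and with $\alpha,\beta$ interchanged.*

### 2.3 Loss of memory

The next lemma expresses the known ergodicity of the growth process. We include a proof, based on the zero-two law argument for commuting Markov operators, cf. [F].

**Lemma 2.1.** *Let $|\rho|=1$ and $P_\mu(\rho)>0$. Conditioning on $\lambda(|\mu|)=\mu$ changes the law of $(\lambda(k))_{k\ge n}$ by $o(1)$ in total variation as $n\to\infty$.*

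*Proof.* By (2.6) and nonnegativity, the $P_\nu$ with $P_\nu(\rho)=0$ span an ideal. On the remaining diagrams, define

$$
T_f(\lambda,\nu)=\big(\text{coefficient of }P_\nu\text{ in }fP_\lambda\big)\cdot\frac{P_\nu(\rho)}{P_\lambda(\rho)} .
$$

Then $f\mapsto T_f$ is an algebra homomorphism, and $T_{p_1}=T$. We use the norm $\|A\|=\sup_\lambda\sum_\nu|A(\lambda,\nu)|$.

We claim that

$$
\|T^n(T_{g_r}-g_r(\rho)T^r)\|\to0. \tag{2.10}
$$

The matrix $T_{g_r}$ is nonnegative with row sums $g_r(\rho)$, so we may assume $g_r(\rho)>0$. Put $S=T_{g_r}/g_r(\rho)$. By (2.8), $\varepsilon S\le T^r$ entrywise for some $\varepsilon\in(0,1)$. Hence $T^r=\varepsilon S+(1-\varepsilon)R$, where $R$ is stochastic and commutes with $S$. With $B_j=\binom kj\varepsilon^j(1-\varepsilon)^{k-j}$,

$$
T^{rk}(S-T^r)=(1-\varepsilon)\sum_j(B_{j-1}-B_j)\,S^jR^{k+1-j}.
$$

The norm of the right-hand side is at most $\sum_j|B_{j-1}-B_j|$, which tends to $0$ as $k\to\infty$. This proves (2.10).

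Since $P_\mu$ is a homogeneous polynomial in the $g_r$, telescoping gives $\|T^n(T_{P_\mu}-P_\mu(\rho)T^{|\mu|})\|\to0$. The row $\varnothing$ of this matrix is

$$
P_\mu(\rho)\big(T^n(\mu,\cdot)-T^{n+|\mu|}(\varnothing,\cdot)\big).
$$

The Markov property completes the proof.## 3 Limit transition in the branching rule

### 3.1 Setup

Fix $m\ge1$, a number $a>0$, and a Thoma parameter $\sigma$ whose $\alpha$-parameters are all smaller than $a$. By (2.9), the number $H:=\Pi(1/a;\sigma)$ is finite.

Write a diagram as $(\kappa,\nu)$, where $\kappa$ consists of the first $m$ rows, possibly empty, and $\nu$ consists of the others. The *gap* is $d=\kappa_m-\nu_1\ge0$. The diagrams $\prec(\kappa,\nu)$ are exactly the $(\tilde\kappa,\mu)$ such that $\tilde\kappa$ has $m-1$ rows and

$$
\tilde\kappa\prec\kappa,\qquad \mu\succ\nu,\qquad \mu_1\le\kappa_m. \tag{3.1}
$$

The limit of the branching rule will be described by two Markov kernels:

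$$
\mathsf L_m(\kappa,\tilde\kappa)=\psi_{\kappa/\tilde\kappa}\frac{P_{\tilde\kappa}(1^{m-1})}{P_\kappa(1^m)},\qquad 
\mathsf U(\nu,\mu)=\varphi_{\mu/\nu}\,a^{|\nu|-|\mu|}\frac{P_\mu(\sigma)}{H\,P_\nu(\sigma)} .
$$

They sum to one by (2.5) and (2.6). The uniformity of our estimates comes from the following consequence of (2.6): under $\mathsf U$, the number of added boxes equals $r$ with probability

$$
g_r(\sigma)\,a^{-r}/H. \tag{3.2}
$$

This law does not depend on $\nu$, and it has an exponential tail.

### 3.2 Splitting the branching coefficient

**Lemma 3.1.** *Under (3.1), we have $\psi_{(\kappa,\nu)/(\tilde\kappa,\mu)}=\psi_{\kappa/\tilde\kappa}\,\varphi_{\mu/\nu}\,K$, where*

$$
K=\prod_{(k,y)\in\mu/\nu}\frac{\prod_{i=1}^{m-1}b(\tilde\kappa_i-y,\ m-1+k-i)}{\prod_{i=1}^{m}b(\kappa_i-y,\ m-1+k-i)} . \tag{3.3}
$$

*The outer product is over the boxes of $\mu/\nu$, with row $k$ and column $y$.*

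*Proof.* The factors of (2.3) with $j<m$ give $\psi_{\kappa/\tilde\kappa}$. Now let $j=m-1+k$ with $k\ge1$. Then the $j$-th row of $(\tilde\kappa,\mu)$ is $\mu_k$, and the $(j+1)$-st row of $(\kappa,\nu)$ is $\nu_k$.

The first fractions in (2.3) with $i=m+i'$, $1\le i'<k$, and the second fractions with $i=m-1+i'$, $1\le i'\le k$, are respectively

$$
\frac{w_{k-1-i'}(\nu_{i'}-\mu_k)}{w_{k-1-i'}(\nu_{i'}-\nu_k)}\qquad\text{and}\qquad\frac{w_{k-i'}(\mu_{i'}-\nu_k)}{w_{k-i'}(\mu_{i'}-\mu_k)} .
$$

By (2.4), their total product is $\varphi_{\mu/\nu}$.

A first fraction with $i\le m$ equals

$$
\frac{w_{j-i}(\kappa_i-\mu_k)}{w_{j-i}(\kappa_i-\nu_k)}=\prod_{\nu_k<y\le\mu_k}b(\kappa_i-y,\,j-i)^{-1}.
$$

Similarly, a second fraction with $i<m$ equals $\prod_{\nu_k<y\le\mu_k}b(\tilde\kappa_i-y,\,j-i)$. Together these give $K$.

**Corollary 3.2.** *For any diagram $(\kappa,\nu)$ with $n$ boxes,*

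$$
\dim(\kappa,\nu)\le\frac{n!}{\kappa_1!\cdots\kappa_m!\,|\nu|!}\,\dim\nu .
$$

*Proof.* Lemma 3.1 with $m=1$ and $\mu=\nu$ gives $\psi_{(k,\nu)/\nu}=1$. Specialize the second identity in (2.6) at $\mathsf{Pl}$. All terms are nonnegative, so $Q_{(k,\nu)}(\mathsf{Pl})\le Q_\nu(\mathsf{Pl})/k!$. Apply this inequality $m$ times.

### 3.3 Uniform factorization

**Proposition 3.3.** *There is a constant $C$ such that, for every diagram $(\kappa,\nu)$ with gap $d\ge0$,*

$$
\big|P_{(\kappa,\nu)}(a^m\cup\sigma)-H^mP_\kappa(a^m)P_\nu(\sigma)\big|\le\frac{C}{d+1}\,P_\kappa(a^m)P_\nu(\sigma). \tag{3.4}
$$

*Proof.* Apply (2.5) and Lemma 3.1 $m$ times. The result is a sum over pairs of chains

$$
\kappa=\kappa^{(0)}\succ\kappa^{(1)}\succ\dots\succ\kappa^{(m)}=\varnothing,\qquad \nu=\nu^{(0)}\prec\nu^{(1)}\prec\dots\prec\nu^{(m)},
$$

where $\kappa^{(s)}$ has $m-s$ rows. Let $\mathcal K$ be the product of the $m$ factors (3.3) if the last condition in (3.1) holds at every step. Otherwise set $\mathcal K=0$.

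If $P_\nu(\sigma)=0$, then $P_{\nu^{(m)}}(\sigma)=0$ for all chains by (2.6), and both sides of (3.4) vanish. Otherwise,

$$
P_{(\kappa,\nu)}(a^m\cup\sigma)=H^mP_\kappa(a^m)P_\nu(\sigma)\cdot\mathbb E\,\mathcal K,
$$

where the two chains are sampled independently, using $\mathsf L_m,\dots,\mathsf L_1$ and $\mathsf U$. Let $r=|\nu^{(m)}|-|\nu|$. By (3.2), the law of $r$ does not depend on $(\kappa,\nu)$ and has all moments.

The boxes in (3.3) lie in distinct columns. So for fixed $i$, the numbers $\kappa_i-y$ are distinct nonnegative integers, and so are the numbers $\tilde\kappa_i-y$. Bounding by a harmonic sum in (2.1), we get $0\le\mathcal K\le(1+r)^C$ in all cases.

Suppose $r\le d/2$. Every added box lies in a column $y\le\nu_1+r$, and every row of every $\kappa^{(s)}$ has length at least $\kappa_m$. So the last condition in (3.1) holds at every step, and all first arguments of $b$ in (3.3) are at least $d/2$. By (2.1), $|\log\mathcal K|\le Cr/(d+1)$, and hence $|\mathcal K-1|\le Cr/(d+1)$.

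Suppose $r>d/2$. Then $1\le(2r+1)/(d+1)$, and we use the general bound on $\mathcal K$.

In both cases $|\mathcal K-1|\le C(1+r)^C/(d+1)$. Taking expectations proves (3.4).

It follows that, as $d\to\infty$, the normalized branching rule (2.5) for $a^m\cup\sigma$ becomes the product kernel $\mathsf L_m\otimes\mathsf U$. This is our counterpart of the limit transition in [P].

## 4 Decoupling

Let $|\rho|=1$. Whenever $\alpha_1>0$, we write $\rho=a^m\cup\sigma$, where $a=\alpha_1$ has multiplicity $m$. If $ma<1$, we put $\bar\sigma=\sigma/(1-ma)$.

### 4.1 Separation of the long rows

**Lemma 4.1.** *(i) For every $\varepsilon>0$, we have $\mathbb P\big(\lambda_1(n)\ge(\alpha_1+\varepsilon)n\big)\le Ce^{-n/C}$.*

*(ii) If $\alpha_1>0$ and $ma<1$, there is $\delta>0$ such that $\mathbb P\big(\lambda_m(n)-\lambda_{m+1}(n)<\delta n\big)\le Ce^{-n/C}$.*

*Proof.* Suppose first that $\alpha_1>0$. By (2.5), $P_\kappa(1^m)$ is a sum over Gelfand–Tsetlin patterns. For $|\kappa|\le n$ there are polynomially many patterns, and each weight is a product of a bounded number of factors $w_l(k)^{\pm1}$ with $k\le n$. So (2.1) gives $P_\kappa(1^m)\le C(n+1)^C$.

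Combining this with Corollary 3.2 and Proposition 3.3, we get

$$
M^\rho_n(\kappa,\nu)\le C(n+1)^C\cdot\frac{n!\;a^{|\kappa|}(1-ma)^{|\nu|}}{\kappa_1!\cdots\kappa_m!\,|\nu|!}\cdot M^{\bar\sigma}_{|\nu|}(\nu). \tag{4.1}
$$

If $ma=1$, then $\nu=\varnothing$ and the last factor is omitted.

The middle factor in (4.1) is a multinomial law. So outside an exponentially unlikely event, each $\kappa_i$ is within $\varepsilon n$ of $an$, and $|\nu|$ is within $\varepsilon n$ of $(1-ma)n$. This proves (i) when $\alpha_1>0$.

Now let $\alpha_1=0$. For any $\eta>0$, the branching rule and Proposition 3.3 with $m=1$, $a=\eta$, $\sigma=\rho$ give

$$
P_{(k,\nu)}(\rho)\le P_{(k,\nu)}(\eta\cup\rho)\le C_\eta\,\eta^kP_\nu(\rho).
$$

Corollary 3.2 then yields $\mathbb P(\lambda_1(n)=k)\le C_\eta\binom nk\eta^k\le C_\eta2^n\eta^k$. Choosing $\eta$ with $2\eta^\varepsilon<1$ finishes the proof of (i).

For (ii), apply (i) to $\bar\sigma$ in (4.1). Outside an exponentially unlikely event,

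$$
\nu_1\le\Big(\frac{\alpha_{m+1}}{1-ma}+\varepsilon\Big)|\nu|,\qquad |\nu|\le(1-ma+\varepsilon)n,\qquad \kappa_m\ge(a-\varepsilon)n.
$$

Since $\alpha_{m+1}<a$, the claim follows by taking $\varepsilon$ small.

### 4.2 One group of rows

**Proposition 4.2.** *Theorem 1.1 holds for $u=1$, $v=0$.*

*Proof.* If $ma=1$, there is nothing to prove, so let $ma<1$. Let $\mathbf P$ be the law of the growth process, written as a sequence of pairs $(\kappa,\nu)$. Let $\mathbf Q$ be the law of $\big(\mathsf W^1(N_1(n)),\mathsf W^0(N_0(n))\big)$. A subscript $\ge n$ denotes restriction to times $\ge n$. We show that

$$
d_{\mathrm{TV}}(\mathbf P_{\ge n},\mathbf Q_{\ge n})\to0. \tag{4.2}
$$

By Goldstein's maximal coupling theorem [Go], (4.2) implies that the two sequences can be coupled to agree from some time on, almost surely.

*Step 1: transition probabilities.* By homogeneity, $\mathbf Q$ is a Markov chain which adds a box to $\kappa$ or to $\nu$ with the respective probabilities

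$$
\psi'_{\kappa^+/\kappa}\frac{P_{\kappa^+}(a^m)}{P_\kappa(a^m)},\qquad \psi'_{\nu^+/\nu}\frac{P_{\nu^+}(\sigma)}{P_\nu(\sigma)} .
$$

Let the gap be $d\ge1$. Then the boxes that can be added to $(\kappa,\nu)$ are exactly those that can be added to $\nu$ or to the $m$ rows of $\kappa$. By (2.7) and (2.1),

$$
\psi'_{(\kappa^+,\nu)/(\kappa,\nu)}=\psi'_{\kappa^+/\kappa},\qquad \psi'_{(\kappa,\nu^+)/(\kappa,\nu)}=\psi'_{\nu^+/\nu}\,\big(1+O(1/d)\big).
$$

In the second relation, the $m$ extra factors of (2.7) have first arguments at least $d-1$.

Call a state at time $n$ *good* if $d\ge\delta n$, with $\delta$ from Lemma 4.1. Insert (3.4) into (1.1). For large $n$, the transition probabilities $\mathsf p$ of $\mathbf P$ and $\mathsf q$ of $\mathbf Q$ from a good state satisfy

$$
\mathsf p=(1+\epsilon)\,\mathsf q,\qquad |\epsilon|\le C/n,
$$

uniformly over all moves. Since $\sum\mathsf q\,\epsilon=0$, the relative entropy of one step is

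$$
\sum\mathsf q\,(1+\epsilon)\log(1+\epsilon)\le\sum\mathsf q\,\epsilon^2\le C/n^2. \tag{4.3}
$$

*Step 2: comparison from time $N$.* Fix a large $N$. Start two chains at time $N$, both from the time-$N$ marginal of $\mathbf P$. The chain $\mathbf Q^N$ always uses $\mathsf q$. The chain $\mathbf R^N$ uses $\mathsf p$ at good states and $\mathsf q$ elsewhere. Both are well defined, because $P_{(\kappa,\nu)}(\rho)>0$ implies $P_\nu(\sigma)>0$ by (3.4), and the converse holds at good states.

The chains $\mathbf R^N$ and $\mathbf P$ can be coupled to agree until the first state which is not good. So Lemma 4.1(ii) gives

$$
d_{\mathrm{TV}}(\mathbf P_{\ge N},\mathbf R^N)\le Ce^{-N/C}.
$$

By (4.3) and the chain rule, the relative entropy of $\mathbf R^N$ with respect to $\mathbf Q^N$ is at most $C\sum_{n\ge N}n^{-2}$. Pinsker's inequality now yields

$$
d_{\mathrm{TV}}(\mathbf P_{\ge N},\mathbf Q^N)\le C/\sqrt N. \tag{4.4}
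$$

*Step 3: forgetting the initial state.* The law $\mathbf Q^N$ is a finite mixture of laws obtained by conditioning $\mathbf Q$ on a state $(\kappa,\nu)$ at time $N$. This amounts to conditioning on

$$
N_1(N)=|\kappa|,\qquad \mathsf W^1(|\kappa|)=\kappa,\qquad \mathsf W^0(|\nu|)=\nu,
$$

under which the three processes remain independent.

For each of the three, the conditioning changes the law of the trajectory after time $L$ by $o(1)$ in total variation as $L\to\infty$. For $\mathsf W^1$ and $\mathsf W^0$ this is Lemma 2.1. For $N_1$ it holds because a bounded shift changes a binomial law by $o(1)$.

On the event $\{N_0(n)\ge L,\ N_1(n)\ge L\}$, the pair process from time $n$ on is a function of these three trajectories. The probability of this event tends to $1$ as $n\to\infty$, with or without the conditioning. Hence $d_{\mathrm{TV}}(\mathbf Q^N_{\ge n},\mathbf Q_{\ge n})\to0$.

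Together with (4.4), this bounds the upper limit in (4.2) by $C/\sqrt N$. Since $N$ is arbitrary, (4.2) follows.

### 4.3 Proof of Theorem 1.1

By the transposition symmetry of Section 2.2, Proposition 4.2 also holds for one group of columns. We use induction on $u+v$.

Split off the first group. We obtain a coupling of $\lambda$ with three independent objects: a two-letter word, the process $\mathsf W^1$, and a growth process $\nu$ for the remaining parameters. If $\pi_1=1$, we are done.

Otherwise apply the induction hypothesis to $\nu$. Given $\nu$, sample the objects it provides conditionally independently of everything else. These objects are then independent of the two-letter word and of $\mathsf W^1$.

Finally, replace the successive letters different from $1$ in the two-letter word by the successive letters of the new word. The resulting letters are i.i.d. with probabilities $\pi_h$. Since $n-N_1(n)\to\infty$, the two eventual equalities combine into the statement of the theorem.

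## 5 Fluctuations and degenerations

It remains to study the growth process $\mathsf W$ with $\alpha_1=\dots=\alpha_m=1/m$. The law of $\mathsf W(k)$ is

$$
M_k(\kappa)=m^{-k}\dim\kappa\cdot P_\kappa(1^m),
$$

supported on diagrams with $k$ boxes and at most $m$ rows. Set $\xi_i=(\kappa_i-k/m)/\sqrt{k/m}$.

### 5.1 Jack case

**Proposition 5.1.** *In the Jack case, the law of $\xi$ under $M_k$ converges to $\mathcal G_{m,\theta}$.*

*Proof.* Put $\ell_i=\kappa_i+\theta(m-i)$. The evaluation formulas for Jack functions [Mac, VI.10], in the form given in [GS, Section 2], show that for fixed $k$,

$$
M_k(\kappa)\propto\prod_{i<j}\frac{\Gamma(\ell_i-\ell_j+1)\,\Gamma(\ell_i-\ell_j+\theta)}{\Gamma(\ell_i-\ell_j)\,\Gamma(\ell_i-\ell_j+1-\theta)}\ \prod_{i=1}^m\frac{\Gamma(\bar\ell+1)}{\Gamma(\ell_i+1)}.
$$

Here $\bar\ell=k/m+\theta(m-1)/2$ is the average of the $\ell_i$.

Each pair factor is asymptotic to $(\ell_i-\ell_j)^{2\theta}$, and is bounded by a constant times this quantity.

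In the last product, expand $\log\Gamma$ to second order at $\bar\ell+1$. The linear terms cancel. We have $(\log\Gamma)''(y)\sim1/y$ and $(\log\Gamma)''(y)\ge1/y$. So the product converges locally uniformly to $e^{-|\xi|^2/2}$, and is bounded by $Ce^{-|\xi|^2/C}$. Dominated convergence of the Riemann sums finishes the proof.

The value $\theta=1$ is the Schur case. Denote the corresponding measure by $M_k^{\mathrm{Schur}}$.

### 5.2 Macdonald case

**Proposition 5.2.** *For $q,t\in(-1,1)$, we have $d_{\mathrm{TV}}(M_k,M_k^{\mathrm{Schur}})\to0$. Consequently, the law of $\xi$ converges to $\mathcal G_{m,1}$.*

*Proof.* We use orthogonality on the torus $|z_1|=\dots=|z_m|=1$, see [Mac, VI.(9.5) and VI.9, Example 1(d)]. Let $dz$ be the Haar probability measure, and put

$$
\Delta(z)=\prod_{i<j}(z_i-z_j),\qquad D(z)=\prod_{i\ne j}\frac{(qz_i/z_j;q)_\infty}{(tz_i/z_j;q)_\infty}.
$$

The $P_\kappa(z)$ are orthogonal with respect to $\frac1{m!}|\Delta|^2D\,dz$, with squared norms

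$$
\mathcal N_\kappa=\prod_{i<j}\frac{(q^{\kappa_i-\kappa_j}t^{j-i};q)_\infty\,(q^{\kappa_i-\kappa_j+1}t^{j-i};q)_\infty}{(q^{\kappa_i-\kappa_j}t^{j-i+1};q)_\infty\,(q^{\kappa_i-\kappa_j+1}t^{j-i-1};q)_\infty}.
$$

At $q=t$ we have $P_\kappa=s_\kappa$ and $D=\mathcal N_\kappa=1$. Therefore

$$
M_k(\kappa)-M_k^{\mathrm{Schur}}(\kappa)=\frac1{m!}\int\Big(\frac{p_1(z)}m\Big)^k|\Delta(z)|^2\,E_\kappa(z)\,dz, \tag{5.1}
$$

where

$$
E_\kappa(z)=\mathcal N_\kappa^{-1}P_\kappa(1^m)\overline{P_\kappa(z)}\,D(z)-s_\kappa(1^m)\overline{s_\kappa(z)}.
$$

Let $\xi$ range over a compact subset $\mathcal C$ of the open chamber. All estimates below are uniform on $\mathcal C$. Put $J=\binom m2$. Then $\mathcal N_\kappa\to1$, and $s_\kappa(1^m)\asymp k^{J/2}$ is the number of Gelfand–Tsetlin patterns with top row $\kappa$.

The numbers $w_l(j)$ are bounded away from $0$ and $\infty$, and they converge as $j\to\infty$. So the weights of the patterns in $P_\kappa$ are bounded.

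Suppose that the slack in every interlacing inequality of a pattern tends to infinity. Then the factors of (2.3) with $i<j$ tend to $1$. Each of the $J$ nontrivial factors with $i=j$ tends to $\omega=(t;q)_\infty/(q;q)_\infty$. For fixed $L$, the proportion of patterns with some slack at most $L$ is $O(k^{-1/2})$. It follows that

$$
\sup_z\big|P_\kappa(z)-\omega^Js_\kappa(z)\big|=o(k^{J/2}).
$$

The function $D$ is continuous, and equals $\omega^{-2J}$ when $z_1=\dots=z_m$. Hence $E_\kappa=O(k^J)$ everywhere, and $E_\kappa=o(k^J)$ on the set where $\max|z_i-z_j|\le k^{-1/3}$.

We have $|p_1(z)/m|^2=1-m^{-2}\sum_{i<j}|z_i-z_j|^2$. So the complement of that set contributes $O(e^{-k^{1/3}/C})$ to (5.1). The same identity gives

$$
\int|p_1/m|^k\,|\Delta|^2\,dz=O\big(k^{-J-(m-1)/2}\big).
$$

Thus (5.1) is $o(k^{-(m-1)/2})$.

There are $O(k^{(m-1)/2})$ diagrams with $\xi\in\mathcal C$, so the sum of $|M_k-M_k^{\mathrm{Schur}}|$ over them tends to zero. By Proposition 5.1 with $\theta=1$, the set $\mathcal C$ can be chosen to carry Schur probability arbitrarily close to $1$. This proves the proposition.

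### 5.3 Proof of Theorem 1.2

By Theorem 1.1, we may replace $\kappa^h(\lambda(n))$ by $\mathsf W^h(N_h)$, where $N_h=N_h(n)$. Write

$$
\frac{\mathsf W^h_i(N_h)-x_hn}{\sqrt n}=\frac{N_h-\pi_hn}{m_h\sqrt n}+\sqrt{\frac{N_h}{m_hn}}\cdot\frac{\mathsf W_i^h(N_h)-N_h/m_h}{\sqrt{N_h/m_h}} .
$$

The first terms converge jointly to $Y_h/m_h$ by the multinomial central limit theorem. Also $N_h/(m_hn)\to x_h$ almost surely.

Conditionally on the word, the last fractions are independent for different $h$. By Propositions 5.1 and 5.2, their conditional laws converge to $\mathcal G_{m_h,\vartheta_h}$. These limits do not depend on the word, so the $\xi^h$ are independent of $Y$. This completes the proof.

### 5.4 Hall–Littlewood degeneration

Let $\mathbb F$ be a finite field, and take $q=0$, $t=1/|\mathbb F|$. Ergodic conjugation invariant measures on infinite unitriangular matrices over $\mathbb F$ correspond to Thoma parameters with $|\rho|=1$. The Jordan types of the $n\times n$ corners form the growth process $\lambda(n)$, see [BP, Mat]. Our $\beta_j$ is the frequency of the $j$-th column, which is $\beta_j/(1-t)$ in the normalization of [BP].

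Theorem 1.2 with all $m_h=1$ gives the conjectured central limit theorem.

**Corollary 5.3.** *Suppose that $\alpha_1>\dots>\alpha_u>\alpha_{u+1}$ and $\beta_1>\dots>\beta_v>\beta_{v+1}$. Put $x=(\alpha_1,\dots,\alpha_u,\beta_1,\dots,\beta_v)$. Then*

$$
\frac1{\sqrt n}\Big(\big(\lambda_1(n),\dots,\lambda_u(n),\lambda'_1(n),\dots,\lambda'_v(n)\big)-nx\Big)
$$

*converges in distribution to the centered Gaussian vector with covariance $x_h\mathbf 1_{h=h'}-x_hx_{h'}$.*

The uniform measure has $\alpha_i=(1-t)t^{i-1}$, and in this case we recover Borodin's theorem [B]. The corollary holds equally for all Macdonald and Jack parameters. Theorem 1.1 also transfers Donsker's theorem and the law of the iterated logarithm from Bernoulli walks to these rows and columns.

### 5.5 The Plancherel part

Suppose that $\gamma>0$ and that only finitely many $\alpha_i,\beta_j$ are nonzero. Cut off all the corresponding rows and columns. Then $\mathsf W^0$ is the Plancherel growth process, with Thoma parameter $(0,0,1)$.

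By Theorem 1.1, the remaining diagram is asymptotically, in total variation, a Macdonald–Plancherel or Jack–Plancherel diagram whose size is binomial with parameters $(n,\gamma)$. It interacts with the long rows and columns only through this size. Questions about its edge, its bulk, or its global fluctuations therefore reduce to the same questions for the Plancherel measure.
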